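\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{theorem}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tA}{\tilde{\mathbf{A}}}
\newcommand{\tC}{\tilde{\mathbf{C}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
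\newcommand{\ot}{\widehat{\otimes}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}

\title{Imperfect period rings: overconvergence for weakly decompleting towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kedlaya and Liu attach imperfect period rings to any weakly decompleting perfectoid tower, and prove an analogue of the Cherbonnier-Colmez theorem under a further cohomological hypothesis. We show that this hypothesis is unnecessary for towers of normal affinoid algebras over a $p$-adic or perfectoid field: every $\Zp$-local system on the base is overconvergent, even if the tower is neither Galois nor \'etale and its terms are singular. Over an arbitrary Banach base ring, we obtain the same conclusion, and descend all relative $(\varphi,\Gamma)$-modules to the imperfect Robba ring, assuming only that there is a finite $p$-basis and that the map $\theta$ descends. We also give two weakly decompleting towers, one of them finite \'etale, for which overconvergence fails.
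\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper concerns the imperfect relative period rings of Kedlaya and Liu \cite{KL2}. Its purpose is to remove the cohomological hypothesis from their relative version of the theorem of Cherbonnier and Colmez \cite{CC}. We first recall their result, then describe what replaces it and how this compares with other work.

\subsection{Overconvergence in towers}

Let $\psi=(A=A_0\to A_1\to\cdots)$ be a tower of uniform Banach $\Qp$-algebras whose completed union $\tilde A$ is perfectoid, with tilt $\tilde R$. Inside the ring $\tA^r\subset W(\tilde R)$ of overconvergent Witt vectors, consider
\[
\bA^r_\psi=\{x\in\tA^r:\theta(\varphi^{-n}(x))\in A_n \text{ for all } n\geq-\log_p r\},\qquad \bA^\dagger_\psi=\bigcup_{r>0}\bA^r_\psi,
\]
and put $R_\psi=\bA^\dagger_\psi/(p)$. The tower is \emph{weakly decompleting} if $R_\psi^{\mathrm{perf}}$ is dense in $\tilde R$ and $\bA^r_\psi\to R_\psi$ is a strict surjection for some $r$. This says only that the imperfect rings are large enough to be of use.

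A $\Zp$-local system $L$ on $\Spa(A,A^\circ)$ defines a $\varphi$-module over $\tA^\dagger=\bigcup_r\tA^r$. We call $L$ \emph{overconvergent} if this module descends to a $\varphi$-module over $\bA^\dagger_\psi$. Such a descent is unique, and inherits the action of the Galois group when there is one. Thus the substance of the equivalence of categories in \cite[Theorem~5.7.3]{KL2} is that every $L$ is overconvergent. That theorem, and its counterpart \cite[Theorem~5.7.5]{KL2} for the Robba ring $\bC_\psi$, assume that $\psi$ is \emph{decompleting}: it must be finite \'etale, and certain \v{C}ech complexes must be exact. In \cite{KL2} this is checked for cyclotomic and toric towers, by computing with the Galois action.

\subsection{Removing the decompleting hypothesis}

We prove the following statements.
\begin{itemize}
\item Let $K$ be a $p$-adic field or a perfectoid field of characteristic $0$. Let $\psi$ be any weakly decompleting tower of normal affinoid $K$-algebras with finite torsion-free transition maps. Then every $\Zp$-local system on the base is overconvergent (Theorem~\ref{T:normal}). In particular, for finite \'etale towers over a normal affinoid, one may replace ``decompleting'' by ``weakly decompleting''.
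\item Let $\psi$ be a weakly decompleting tower over any Banach ring. Suppose that $R_\psi$ has a finite $p$-basis, and that $\theta$ descends: its kernel is generated, and $A$ is contained in its image, at some finite level. Then every $\Zp$-local system is overconvergent (Theorem~\ref{T:type A}), and every relative $(\varphi,\Gamma)$-module, \'etale or not, descends canonically to $\bC_\psi$ (Theorem~\ref{T:type C}). The conditions on $\theta$ are among the consequences drawn from the decompleting hypothesis in \cite[5.7.13--5.7.14]{KL2}.
\item It is false that overconvergence holds for every weakly decompleting tower. It fails for a tower of cuspidal affinoid curves (Example~\ref{E:cusp}), so normality cannot be omitted from the first statement. It also fails for a finite \'etale tower with a finite $p$-basis (Example~\ref{E:theta}), so the condition on $\theta$ cannot be omitted from the second.
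\end{itemize}

We work with ordinary Witt vectors, that is, with $E=\Qp$ in the notation of \cite{KL2}; for other finite extensions $E$ of $\Qp$, overconvergence fails already for Lubin-Tate towers \cite{FX}. We do not decide the case of finite \'etale towers over a nonnormal affinoid. We also do not treat non-\'etale modules in the absence of a $p$-basis, pseudocoherent modules, or the comparison of cohomology.

\subsection{Earlier work and method}

For toric towers, overconvergence is due to Andreatta and Brinon \cite{AB} and to \cite{KL2}. Diao, Moon and Yao \cite{DMY} have recently given a detailed treatment of the \'etale case, again under a vanishing hypothesis on Galois cohomology, and note the lack of a corresponding theory for non-\'etale modules. They also question some of the descent arguments in \cite[\S5]{KL2}; we use none of those arguments. Our Definition~\ref{D:deperfection} is a variant, without group action, of their weakly decompleting data.

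For Kummer towers over a $p$-adic field, overconvergence is due to Gao and Liu \cite{GL} and Gao and Poyeton \cite{GP}. Du and Liu \cite{DL} proved it for all Laurent $F$-crystals over a finite extension of $\Qp$, and hence for $\Phi$-iterate towers over such a field. They also showed that the Kummer tower is not decompleting in the literal sense of \cite{KL2}. The statements about Kummer and $\Phi$-iterate towers are zero-dimensional cases of Theorem~\ref{T:normal}.

Over Robba rings, the closest results are the Riemann-Hilbert correspondence of Chen, Liu, Wang, Yu and Zhu \cite{CLWYZ} for semistable formal schemes, and the decompletion theorem of Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{ALRS} for smooth partially proper rigid spaces. When the base is a smooth rigid space, Theorem~\ref{T:type C} is close to the latter. Our period rings $\calP$ are of the kind used in \cite{CLWYZ}, and the passage from small cocycles to connections goes back to Faltings \cite{Fal}.

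Our argument does not use the cohomology of a Lie group. We use Taylor expansion to cover the base by a torus over a perfectoid ring, whose untilt is not constant but is a small perturbation of a constant one. The Frobenius isogeny on prismatic cohomology \cite{BS} survives this perturbation, and takes the place of the decompleting hypothesis. For normal affinoids, we apply the result at the points of the Shilov boundary, and return to the whole space using normalized traces in the manner of Tate.

\section{Preliminaries on period rings}

We begin with some estimates which replace the explicit coordinates available on a toric tower.

\subsection{Perfect period rings}

\begin{convention}
Perfectoid rings $S^\sharp$ are Banach $\Qp$-algebras with their spectral norms, with $|p|=p^{-1}$; the tilt of $S^\sharp$ is $S$. As in \cite{KL1,KL2}, put $\lambda_r(\sum p^n[x_n])=\max p^{-n}|x_n|^r$; we call the $x_n$ \emph{digits}. The ring $\tA^r_S\subset\tA_S=W(S)$ is defined by $p^{-n}|x_n|^r\to0$. For a closed interval $J\subset(0,r]$, the ring $\tC^J_S$ is the completion of $\tA^r_S[1/p]$ for $\lambda_J=\max_{s\in J}\lambda_s$. We use without comment that $\lambda_{r/p}\circ\varphi=\lambda_r$ and that
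\[
\lambda_r([x+y]-[x]-[y])\leq p^{-1}\max(|x|,|y|)^r.
\]
Write $\xi=u+pv$ for a generator of $\ker\theta\subset W(S^\circ)$, where $v$ is a unit and $u=[\varpi]$. Then $\varpi$ has absolute value $p^{-1}$ at every point, and multiplication by $\xi$ multiplies $\lambda_r$ by $\lambda_r(\xi)=\max(p^{-r},p^{-1})$.

Put $I=[2/3,2p/3]$. From now on, $J$ denotes either $I$ or one of its endpoints. A \emph{bundle} $\calE$ on a Banach ring $A$ assigns to each map $A\to S^\sharp$ a finite projective $\tC^I_S$-module, compatibly with base extension; $\calE^J$ is its restriction to $J$. A \emph{relative $(\varphi,\Gamma)$-module} is a bundle with an isomorphism $\varphi^*\calE^{\{2p/3\}}\cong\calE^{\{2/3\}}$ (see \cite[\S4.6]{KL2}).
\end{convention}

\begin{remark}\label{R:lattices}
Call a complex of Banach modules \emph{$C$-exact} if every cocycle $x$ is the coboundary of an element of norm at most $C|x|$. Let $\Lambda$ be the unit ball of $\tC^J_S$ and let $S\to S'$ be a morphism. By writing elements as sums of terms $p^n[x]$, one sees that $W(S'^+)\ot\Lambda$ lies between the unit ball of $\tC^J_{S'}$ and $p$ times that ball. The sheaf $\mathcal O^+$ is almost acyclic for the v-topology on an affinoid perfectoid \cite[Theorem~3.5.5]{KL2}. Hence the augmented \v{C}ech complex of $\tC^J$ for a v-covering of affinoid perfectoids is $C$-exact, with $C$ depending only on $p$.
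\end{remark}

\begin{lemma}\label{L:near}
Let $x_0,x_1\in\tC^I_S$ have the same image under $\theta$. Suppose that $\lambda_r(x_i-[\bar x_i])\leq\kappa p^{-1}D^r$ for $r\in I$, where $|\bar x_i|\leq D$ and $1\leq\kappa\leq p$. Then $|\bar x_0-\bar x_1|\leq\kappa D/p$, and $\lambda_r(x_0-x_1)\leq\kappa\lambda_r(\xi)D^r$ for $r\in I$.
\end{lemma}
\begin{proof}
The difference $x_0-x_1-[\bar x_0-\bar x_1]$ has $\lambda_r$ at most $\kappa p^{-1}D^r$. Applying $\theta$, which is contractive for $\lambda_1$, gives the first claim. The second follows because $(\kappa/p)^r\leq\kappa\lambda_r(\xi)$.
\end{proof}

\subsection{Deperfections}

Fix a perfectoid ring $\tilde A$ with tilt $\tilde R$, and omit the subscript $\tilde R$ from its period rings.

\begin{defn}\label{D:deperfection}
A \emph{deperfection} of $\tilde A$ is a family of closed subrings $\bA^r\subset\tA^r$ for $0<r\leq r_0$, increasing as $r$ decreases, with the following properties.
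\begin{enumerate}
\item[(a)] We have $\varphi(\bA^r)\subset\bA^{r/p}$ and $\bA^r\cap p\tA^r=p\bA^r$.
\item[(b)] The image $R$ of $\bA^r$ in $\tilde R$ is closed and independent of $r$, and $R^{\mathrm{perf}}$ is dense in $\tilde R$.
\item[(c)] For some $c_0\geq1$, every $\bar x\in R$ has a \emph{good lift} $x\in\bA^{r_0}$, meaning that $\lambda_r(x-[\bar x])\leq p^{-1}c_0^r|\bar x|^r$ for $r\leq r_0$.
\end{enumerate}
We shrink $r_0$ freely; in particular, we assume $c_0^{r_0}\leq p^{1/2}$. Let $\bA^\dagger$ be the union of the $\bA^r$, let $\bA$ be its $p$-adic completion, and let $\bC^{[s,r]}$ be the closure of $\bA^r[1/p]$ in $\tC^{[s,r]}$.

A weakly decompleting tower defines a deperfection, because strictness at one radius provides lifts whose digits satisfy $|x_n|\leq c_0^n|\bar x|$.
\end{defn}

\begin{remark}\label{R:expansion}
The following facts from \cite[5.2.8, 5.2.9, 5.4.6]{KL2} use only these properties. Every $x\in\bA\cap\tA^r$ is a $\lambda_r$-convergent sum $\sum p^nx_n$ in which the $x_n$ are good lifts, and $\lambda_s(x)=\max p^{-n}|\bar x_n|^s$ for $s\leq r$. Thus $\bA\cap\tA^r=\bA^r$, and operator norms may be computed on good lifts. The union of the rings $\varphi^{-m}(\bA^{r/p^m})$ is dense in $\tA^r$. Base extension of $\varphi$-modules from $\bA$ to $\tA$ is an equivalence. Note also that by (b), we have $R^\times=R\cap\tilde R^\times$, and $R$ contains topologically nilpotent units of constant absolute value.
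\end{remark}

\begin{convention}
For $m$ large, put $R_m=R^{1/p^m}$ and $O^J_m=\varphi^{-m}(\bC^{J/p^m})\subset\tC^J$. Good lifts of elements of $R_m$ are obtained by applying $\varphi^{-m}$. The letter $\kappa$ stands for a constant which tends to $1$ as $m\to\infty$, and may change from line to line. Two contractive homomorphisms $a,b:\tilde R\to S$ are \emph{$\delta$-close} if $|a(x)-b(x)|\leq\delta|x|$ for all $x\in R$. We use the same letters for the induced maps of period rings.
\end{convention}

\begin{lemma}\label{L:contraction}
Fix $r\in J$. Let $\sigma_0,\sigma_1$ be contractive homomorphisms from $(O^J_m,\lambda_r)$ to a seminormed $\Qp$-algebra, and let $\eta_k$ be the norm of $\sigma_0-\sigma_1$ on $O^J_k$. Then $\eta_{k-1}\leq\max(\eta_k^p,p^{-1/2}\eta_k)$ whenever $O^J_{k-1}$ is defined and $k\leq m$. Consequently:
\begin{enumerate}
\item[(a)] Given $k$ and $\varepsilon>0$, we have $\eta_k\leq\varepsilon$ provided that $\delta$ is small, $m$ is large, and $\eta_m\leq\max(\delta^{r/p^m},p^{-1/2})$.
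\item[(b)] For $f\in\tC^J$ and $a,b$ $\delta$-close, $\lambda_J(a(f)-b(f))$ tends to $0$ uniformly as $\delta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A good lift $x\in O^J_{k-1}$ has the form $g^p+h$, where $g\in O^J_k$ is a good lift of $\bar x^{1/p}$ and $\lambda_r(h)\leq p^{-1/2}\lambda_r(x)$. This gives the inequality. In (a), it follows that $\eta_l\leq\max(\delta^{r/p^l},p^{-1/2})$ for all $l\leq m$; once $\eta_l\leq p^{-1/2}$, each further step gains a factor $p^{-1/2}$. Since $\delta$-close maps satisfy the hypothesis of (a), we deduce (b) by density.
\end{proof}

\begin{lemma}\label{L:criterion}
Let $\tilde M$ be a $\varphi$-module over $\tA^\dagger$. Suppose that $v_1,\dots,v_n\in\tilde M$ and $v_1^*,\dots,v_n^*\in\tilde M^\vee$ are such that all $\langle v_i^*,v_j\rangle$ and $\langle v_i^*,\varphi(v_j)\rangle$ lie in $\varphi^{-m}(\bA^\dagger)$. Put $h=\sum v_i\otimes v_i^*$, and suppose that $1-h$ is topologically nilpotent for $\lambda_r$ for all small $r$. Then $\tilde M$ descends to $\bA^\dagger$.
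\end{lemma}
\begin{proof}
Let $\alpha:(\tA^\dagger)^n\to\tilde M$ and $\beta:\tilde M\to(\tA^\dagger)^n$ be given by the $v_i$ and the $v_i^*$, so that $h=\alpha\beta$. Then $h^{-1}\alpha=\sum_k\alpha(1-\beta\alpha)^k$, the series converging for $\lambda_r$. Hence the idempotent $\beta h^{-1}\alpha$, whose image is identified with $\tilde M$ by $\beta$, has entries in $\varphi^{-m}(\bA^\dagger)$. So does the matrix $\beta\varphi(h^{-1}\alpha)$ of $\varphi$. The linearization of the descended $\varphi$ is invertible, as we may check modulo $p$ and then over $\tilde R$. Finally, apply $\varphi^m$.
\end{proof}

\subsection{Bases and Taylor series}

\begin{lemma}\label{L:basis}
Let $\tilde R\to S'$ be an isometric morphism. Let $\bar e_\beta\in S'^\circ$ form a topological basis of $S'$ over $R$, with $\max|x_\beta|\leq c_1|\sum x_\beta\bar e_\beta|$. Suppose that $c_1^r\leq p^{1/4}$, and that $e_\beta\in\tA^r_{S'}$ satisfy $\lambda_s(e_\beta-[\bar e_\beta])\leq p^{-1/2}$ for $s\leq r$. Then the $e_\beta$ form a topological basis of $\tA^r_{S'}$ over $\bA^r$, and
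\[
\max\lambda_s(f_\beta)\leq c_1^s\lambda_s\Bigl(\sum f_\beta e_\beta\Bigr)\qquad(s\leq r).
\]
The same then holds for rings of type $\bC$ on intervals in $(0,r]$.
\end{lemma}
\begin{proof}
Expand $f_\beta=\sum p^nf_{\beta,n}$ in good lifts, and put $x=\sum_np^n[\sum_\beta\bar f_{\beta,n}\bar e_\beta]$ and $D=\max\lambda_s(f_\beta)$. Then $\lambda_s(x)\geq c_1^{-s}D$, while $\lambda_s(x-\sum f_\beta e_\beta)\leq p^{-1/2}D$. This proves the inequality. Since every $x\in\tA^r_{S'}$ arises in this way, it also proves surjectivity by successive approximation.
\end{proof}

\begin{hypothesis}\label{H:p-basis}
For the rest of this subsection, assume that $R$ has a \emph{finite $p$-basis} $\bar t=(\bar t_1,\dots,\bar t_d)$: the monomials $\bar t^\beta$ with $0\leq\beta_i<p$ form a basis of $R$ over $R^p$. We may take the $\bar t_i$ in $R^\circ$. Let $t$ be a tuple of good lifts. Hereafter $t_m$ and $\bar t_m$ denote the tuples $\varphi^{-m}(t)$ and $\bar t^{1/p^m}$.
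\end{hypothesis}

\begin{defn}\label{D:Pi}
By the open mapping theorem, the coordinates on $R^{1/p}$ in the basis $\bar t^{\beta/p}$ are bounded, say by $C$. By iteration, the $\bar t^\alpha$ with $\alpha\in(\ZZ[1/p]\cap[0,1))^d$ form a topological basis of $\tilde R$ over $R$, with constant $c_1=C^{1+1/p+\cdots}$. Lemma~\ref{L:basis} gives
\[
\tA^r=\widehat{\bigoplus}_\alpha\bA^r[\bar t^\alpha],\qquad\tC^J=\widehat{\bigoplus}_\alpha O^J_m[\bar t_m^\alpha].
\]
Let $\Pi_0$ be the projection onto the summand $\alpha=0$, and put $\Pi_m=\varphi^{-m}\Pi_0\varphi^m$. On $\tC^J$, the map $\Pi_m$ has norm at most $\kappa$ for each $\lambda_r$, and tends pointwise to the identity. By applying $\Pi_m$ to the inverse, we see that a map of finite projective $O^J_m$-modules is invertible if it becomes so over $\tC^J$. By using instead the basis $\varphi^{-1}(t^\beta[\bar t^\alpha])$, we see that $\varphi^{-1}(\bA^{r/p})$ is free over $\bA^r$ on the $\varphi^{-1}(t^\beta)$.
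\end{defn}

Since $R$ is relatively perfect over $\mathbb F_p[\bar t]$, the ring $\bA/p^n$ is formally \'etale over $\ZZ/p^n[t]$. There is thus a unique homomorphism $\tau_y:\bA\to\bA[[y_1,\dots,y_d]]$ which lifts the identity and sends $t$ to $t+y$. Write $\tau_y(f)=\sum_\alpha\partial^{[\alpha]}(f)y^\alpha$.

\begin{lemma}\label{L:Taylor}
There is $c>1$ such that the following hold after shrinking $r_0$, for all $f\in\bA^r$.
\begin{enumerate}
\item[(a)] We have $\partial^{[\alpha]}f\in\bA^r$ and $\lambda_r(\partial^{[\alpha]}f)\leq c^{r|\alpha|}\lambda_r(f)$.
\item[(b)] If $a,b:\tilde R\to S$ are $c^{-3}$-close, then $a(f)=\sum_\alpha b(\partial^{[\alpha]}f)(a(t)-b(t))^\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarge $c_1$ so that $c_1>c_0$. Put $c_2=c_1^p$ and $c=c_2^3$, and assume $c^{4r_0}\leq p$. By expanding $\bar f$ in the $p$-basis and taking good lifts, we may write
\begin{equation}\label{eq:decompose}
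f=\sum_\beta t^\beta g_\beta^p+ph,\qquad\lambda_r(g_\beta)^p\leq c_2^r\lambda_r(f),\qquad\lambda_r(ph)\leq\lambda_r(f).
\end{equation}
If $f$ is a good lift, then even $\lambda_r(ph)\leq p^{-1/2}\lambda_r(f)$.

Give the $y_i$ the norm $c^{-r}$ and put $\eta=c_2^{-2r}$. On $\bA/p^n$, define $\lambda_r$ using the first $n$ digits. We show by induction on $n$ that $\tau_y-1$ has norm at most $\eta$ on $\bA/p^n$. On $R$, the operator $\partial^{[\alpha]}$ is $R^{p^k}$-linear for the least $k$ with $p^k>\max\alpha_i$. Its norm is therefore at most $c_1^{p^k}\leq c_2^{|\alpha|}$, which settles the case $n=1$. For the induction step, use \eqref{eq:decompose}. Modulo $p^{n+1}$, the elements $\tau_y(ph)$ and $\tau_y(g_\beta)^p$ depend only on $\tau_y(h)$ and $\tau_y(g_\beta)$ modulo $p^n$. Hence the norm of $\tau_y-1$ modulo $p^{n+1}$ is at most
\[
\max(\eta,\ c_2^r\eta^p,\ c_2^r\eta/p,\ c_2^rc^{-r})=\eta.
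\]
This bounds the digits of $\partial^{[\alpha]}f$. After shrinking $r_0$ once more and expanding $f$ in good lifts, we obtain (a).

In (b), the norm of $a-b$ on $\bA^r$ is at most $\max(c^{-3r},c_0^r/p)=c^{-3r}$. The two sides of the formula are thus contractive homomorphisms which agree on $t$, and their difference has norm $\eta'\leq c^{-2r}$. By \eqref{eq:decompose} for good lifts, $\eta'\leq\max(c_2^r\eta'^p,p^{-1/2}\eta')$. This forces $\eta'=0$.
\end{proof}

We will apply Lemma~\ref{L:Taylor} to $O^J_m$, with $t_m$ in place of $t$ and $c^{1/p^m}$ in place of $c$.

\section{A perturbed torus}\label{S:torus}

We now study a torus over $\tilde A$ whose untilt is allowed to vary slightly. No deperfection is involved in this section. Put $W=W(\tilde R^\circ)$ and let $\Lambda$ be the unit ball of $\tC^J$; on $\Lambda$, the $u$-adic and $p$-adic topologies agree.

\subsection{Two approximation lemmas}

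\begin{lemma}\label{L:perturb}
Let $K,K'$ be complexes of $u$-complete, $u$-torsion-free $\Lambda$-modules with $K/u^a\cong K'/u^a$. If $u^b$ kills $H^*(K)$ and $a>2b$, then $u^{2b}$ kills $H^*(K')$.
\end{lemma}
\begin{proof}
The cohomology of $K/u^a$ is killed by $u^{2b}$. For a cocycle $x$ in $K'$, we may thus write $u^{2b}x=dy+u^ax'$, where $x'$ is again a cocycle. Now iterate.
\end{proof}

In a cosimplicial ring, subscripts indicate the vertices to which an element is pulled back. A \emph{cocycle} is an element $U$ of degree $1$ with $U_{01}U_{12}=U_{02}$.

\begin{lemma}\label{L:cocycle}
Let $E^\bullet\to F^\bullet$ be a morphism of cosimplicial Banach algebras, not necessarily commutative, with all maps contractive and with $C$-exact cone. Let $V\in F^1$ be a cocycle with $|V-1|\leq\varepsilon$, where $\varepsilon$ is small in terms of $C$. Then there are a cocycle $U\in E^1$ and an element $g\in F^0$, both within $C\varepsilon$ of $1$, such that $Ug_1=g_0V$.
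\end{lemma}
\begin{proof}
We may assume $C\geq1$. For any $U,g$ within $\eta=C\varepsilon$ of $1$, consider the element $(a,b)=(U_{01}U_{12}-U_{02},\,Ug_1-g_0V)$ of the cone, and let $D$ be its norm. We have
\[
a_{012}U_{23}+a_{023}=U_{01}a_{123}+a_{013},\qquad U_{01}b_{12}+b_{01}V_{12}-b_{02}=ag_2.
\]
Hence the differential of $(a,b)$ has norm at most $\eta D$. By $C$-exactness, $(a,b)$ is within $C\eta D$ of the coboundary of some $(x,y)\in E^1\oplus F^0$ of norm at most $CD$. If $D\leq\varepsilon$, then replacing $(U,g)$ by $(U-x,g-y)$ reduces $D$ to at most $C\eta D$. Start from $(1,1)$ and pass to the limit.
\end{proof}

\subsection{The Frobenius isogeny}

\begin{hypothesis}\label{H:torus}
For the rest of \S\ref{S:torus}, put $N=4d+5$ and $\nu=p^{-3}$. Let $P$ be the $(p,u)$-adic completion of $W[T_1^{\pm1},\dots,T_d^{\pm1}]$, with $\varphi(T_i)=T_i^p$. Fix $\xi'\in\xi+u^NP$, and put $O^J_Y=\tC^J\langle T^{\pm1}\rangle$.
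\end{hypothesis}

\begin{defn}
The pair $(P,\xi')$ is a bounded prism. Let $P^j$ be obtained from the $(j+1)$-fold tensor power of $P$ over $W$, with coordinates $T^{(0)},\dots,T^{(j)}$, by freely adjoining
\[
w^{(i)}=(T^{(i)}-T^{(0)})/\xi'(T^{(0)})
\]
in $(p,u)$-complete $\delta$-rings. By \cite[Proposition~3.13]{BS}, $P^j$ is a prismatic envelope and is $(p,u)$-completely flat over $P$. The ratios $\xi'(T^{(i)})/\xi'(T^{(0)})$ lie in $1+u^NP^j$. Hence the $P^j$ form a cosimplicial $\delta$-ring, and \emph{its reduction modulo the $\delta$-ideal $(u^N)$ does not depend on $\xi'$}.

Write $\varphi^{-k}P^j$ for the base extension of $P^j$ along $\varphi^{-k}:W\to W$. These form a direct system of $W$-algebras under Frobenius. Put $Q^j_k=\varphi^{-k}P^j\ot_W\Lambda$, and let $Q^j_\infty$ be the completed direct limit. All of these rings are $u$-torsion-free, and $Q^0_k[1/p]=\tC^J\langle T^{\pm1/p^k}\rangle$.
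\end{defn}

\begin{prop}\label{P:isogeny}
The cohomology of the cone of $Q^\bullet_k\to Q^\bullet_\infty$ is killed by $u^{4d/p^k}$.
\end{prop}
\begin{proof}
If $\xi'=\xi$, then $P^\bullet$ computes the prismatic cohomology of a $d$-dimensional torus relative to $(W,\xi)$. For any smooth affine formal scheme of relative dimension $d$, the linearized Frobenius on this cohomology has a two-sided inverse up to $\xi^d$ in the derived category \cite[Corollary~15.5]{BS}. Hence the cohomology of the cone of $Q^\bullet_{l-1}\to Q^\bullet_l$ is killed by $\varphi^{-l}(\xi)^{2d}$. For $l\geq1$, the element $\varphi^{-l}(\xi)$ is $u^{1/p^l}$ times a unit of $\Lambda$, because $J\subset(0,p)$.

For general $\xi'$, this cone is unchanged modulo $u^{N/p^l}$. By Lemma~\ref{L:perturb}, its cohomology is killed by $u^{4d/p^l}$. Since $\sum_{l>k}p^{-l}\leq p^{-k}$, the claim holds for the uncompleted direct limit. A complex whose cohomology is killed by a power of $u$ is derived complete, so completion does not change the cohomology.
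\end{proof}

\begin{lemma}\label{L:small disc}
Let $\mathcal D^j_k$ be the ring of power series over $Q^0_k[1/p]$ in $w^{(1)},\dots,w^{(j)}$ which converge on the closed polydisc of radius $p^{-k-3}$. There is a homomorphism of $Q^0_k$-algebras from $Q^j_k$ to the unit ball of $\mathcal D^j_k$ which preserves the $w^{(i)}$, and which sends $(T^{(i)})^{1/p^k}$ to $T^{1/p^k}(1+\xi'w^{(i)}/T)^{1/p^k}$. For $k=0$, the polynomials in the $w^{(i)}$ over $O^J_Y$ are dense in $Q^j_0[1/p]$.
\end{lemma}
\begin{proof}
Consider one coordinate $w$, and put $T'=T+\xi'w$. Define
\[
g_l=(T'^{p^{l-k}}-T^{p^{l-k}})/\varphi^{l-k}(\xi')\in\mathcal D^j_k\qquad(l\geq0).
\]
Then $g_k=w$. For $l\neq k$, the numerator has norm at most $p^{-l-3}$, and the denominator has an inverse of norm at most $p$. Thus $|g_l|\leq p^{-l-2}$ for all $l$. Solving the ghost equations inductively, we find that $(g_l)$ is the ghost vector of a Witt vector $\omega$ whose components have norm at most $p^{-2}$.

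Map $\varphi^{-k}P$ to the Witt vectors of the unit ball using its $\delta$-structure. Comparing ghost components gives $[T^{1/p^k}]+\varphi^{-k}(\xi')\omega=[T'^{1/p^k}]$. Hence $\varphi^{-k}(w)\mapsto\omega$ respects the presentation of $\varphi^{-k}P^j$ as a $\delta$-ring. Projecting to the first component and completing gives the required map. For $k=0$, the element $\varphi^l(w)=g_l$ is a polynomial in $w$ over $O^J_Y$, and hence so is $\delta^l(w)$.
\end{proof}

\subsection{A period sheaf on the torus}

\begin{defn}
A \emph{point} of $Y$ is a homomorphism $z:P/\xi'\to S^{\sharp\circ}$ with $S^\sharp$ perfectoid. Its restriction to $W$ is $\theta\circ b$ for a unique $b:\tilde R^\circ\to S^\circ$. Since $z(\xi')=0$, the element $b(\varpi)$ has absolute value $p^{-1}$ everywhere. Hence $b$ extends contractively to $\tilde R$, and $z$ extends to a map $O^I_Y\to S^\sharp$ which is contractive for $\lambda_1$.

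Let $\tilde Y\to Y$ be the pro-finite \'etale covering which extracts all $p$-power roots of $T$. By the universal property of $P^j$, its perfection is the perfect prism of the $(j+1)$-fold fibre product of $\tilde Y$ over $Y$. By Remark~\ref{R:lattices}, $Q^\bullet_\infty[1/p]$ is the \v{C}ech complex of $\tC^J$ for this covering, with the same norms up to a factor of $p$.

For a point $z$, choose a lift $\tilde T\in W(S^\circ)^d$ of $z(T)$ and put
\[
\calP^J_Y(z)=\tC^J_S\langle w_1,\dots,w_d\rangle,\qquad\bT=\tilde T+b(u)^{-\nu}\xi'(\tilde T)w.
\]
We identify the rings obtained from different lifts by matching $\bT$. This defines a v-sheaf $\calP^J_Y$. For $r\in I$ we have
\begin{equation}\label{eq:radius}
p^{-1}<\lambda_r(u^{-\nu}\xi)\leq p^{-7/12},\qquad\lambda_r(u^{-\nu})\leq p^{1/6}.
\end{equation}
In particular, each $g\in O^J_Y$ defines a global section $g(\bT)$, its coefficients being mapped via $b$.
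\end{defn}

\begin{prop}\label{P:torus H0}
Every global section of $\calP^J_Y$ has the form $g(\bT)$ with $g\in O^J_Y$.
\end{prop}
\begin{proof}
The \v{C}ech complex of $\calP^J_Y$ is $Q^\bullet_\infty\langle w\rangle[1/p]$. Its coface maps fix $w$, except that the zeroth sends $w$ to
\[
(w-u^\nu w^{(1)})\,\xi'(T^{(0)})/\xi'(T^{(1)})\equiv w\pmod{u^\nu}.
\]
The same formulas define a complex $Q^\bullet_k\langle w\rangle$. Choose $k$ with $8d/p^k<\nu$. By Proposition~\ref{P:isogeny} and Lemma~\ref{L:perturb}, the two complexes have the same cohomology after inverting $p$.

A global section is therefore an invariant element $f=\sum f_\gamma w^\gamma$ of $Q^0_k\langle w\rangle[1/p]$. Setting $\bT=T^{(1)}$ in the invariance equation gives $f_0(T^{(1)})=\sum f_\gamma(T^{(0)})(u^\nu w^{(1)})^\gamma$. By Lemma~\ref{L:small disc}, $f$ is the Taylor series of $f_0$ in $y=u^{-\nu}\xi'w$. Write $f_0=\sum g_\alpha T^\alpha$ with $g_\alpha\in O^J_Y$ and $\alpha\in(p^{-k}\ZZ\cap[0,1))^d$. Since the $T^\alpha$ form a basis over $O^J_Y$, each series $h_\alpha=g_\alpha(T+y)(1+y/T)^\alpha$ lies in $O^J_Y\langle w\rangle$.

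Suppose that $g_\alpha\neq0$ for some $\alpha\neq0$. A point of $\tilde R$ and a radius $r\in J$ define a multiplicative Gauss seminorm on $O^J_Y$; choose one which does not kill $g_\alpha$. Over a suitable extension of its residue field, $g=g_\alpha(T+y)$ and $h_\alpha$ belong to the Tate algebra of the polydisc $|y|\leq\lambda_r(u^{-\nu}\xi)$. This algebra is factorial and $g^{p^k}$ divides $h_\alpha^{p^k}$, so $g$ divides $h_\alpha$. Thus $(1+y/T)^\alpha$ converges on this polydisc, whose radius exceeds $p^{-1}$ by \eqref{eq:radius}. This is false because some $\alpha_i$ is not in $\Zp$.
\end{proof}

For an idempotent matrix $e$ over $\tC^I$, let $\calE_e$ be the constant bundle on $Y$ whose value at $z$ is the image of $b(e)$. We measure its endomorphisms using the matrix norm.

\begin{prop}\label{P:torus frame}
There are $\varepsilon_0,C>0$, depending only on $p$, $d$ and $\lambda_I(e)$, with the following property. Let $\calE$ be a bundle on $Y$ and let $Z\to\tilde Y$ be a v-covering by an affinoid perfectoid. Let $\iota:\calE_e(Z)\to\calE(Z)$ be an isomorphism such that $\iota_0^{-1}\iota_1$ is within $\varepsilon\leq\varepsilon_0$ of $1$ on $Z\times_YZ$. Then there is an isomorphism $s:\calE_e\otimes\calP^I_Y\to\calE\otimes\calP^I_Y$ over $Y$ such that $\iota^{-1}s$ is within $C\varepsilon$ of $1$ on $Z$.
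\end{prop}
\begin{proof}
We let $C$ vary from line to line. We apply Lemma~\ref{L:cocycle} twice, to algebras of the form $eM_n(\cdot)e$. First apply it to the map from the constant cosimplicial ring of $\tilde Y$ to the \v{C}ech complex of $Z\to\tilde Y$, using Remark~\ref{R:lattices}. After changing $\iota$ by at most $C\varepsilon$, we may assume that it is defined over $\tilde Y$. Next apply it to $Q^\bullet_0[1/p]\to Q^\bullet_\infty[1/p]$, using Proposition~\ref{P:isogeny}. After a second such change, $\iota_0^{-1}\iota_1$ is the image of a cocycle over $Q^1_0[1/p]$ which is within $C\varepsilon$ of $1$.

By Lemma~\ref{L:small disc}, this cocycle gives a power series $U(T,T+\xi'w)$ which is within $C\varepsilon$ of $1$ for $|w|\leq p^{-3}$, and which satisfies $U(T,T')U(T',T'')=U(T,T'')$. Let $\Theta_i(T)$ be the coefficient of $w_i$; its norm is at most $C\varepsilon$. Differentiating the cocycle identity gives
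\[
\sum_iw_i\frac{\partial U}{\partial w_i}=U\Omega,\qquad\Omega=\sum_iw_i\,\Theta_i(T+\xi'w)\frac{\xi'(T)}{\xi'(T+\xi'w)}.
\]
The series $\Omega$ has Gauss norm at most $C\varepsilon$ at radius $p^{1/3}$, and we may assume $C\varepsilon\leq p^{-4}$. Let $a_k$ be the norm, at this radius, of the homogeneous part of $U$ of degree $k$. Then $a_k\leq C\varepsilon\,p^{v_p(k)}\max_{j<k}a_j$, and hence
\[
a_k\leq C\varepsilon k\prod_{0<j<k}\max(1,p^{v_p(j)-4})\leq C\varepsilon k\,p^{k/16}\qquad(k\geq1).
\]
Thus $U$ converges, and is within $C\varepsilon$ of $1$, at radius $p^{1/6}$. By \eqref{eq:radius}, we may define $s'=\iota\,U(T,\bT)$ over $\tilde Y$.

Let $Y'\to Y$ be the finite \'etale covering which extracts $p^5$-th roots of $T$. On $\tilde Y\times_{Y'}\tilde Y$, the ratio $T^{(1)}/T^{(0)}$ is the $p^5$-th power of an element congruent to $1$ modulo $\xi'$. Hence $w^{(1)}$ lies in $(p,u)^5$, and has norm at most $p^{-3}$. By the density statement of Lemma~\ref{L:small disc}, the series $U$ computes $\iota_0^{-1}\iota_1$ on this space. The cocycle identity now shows that $s'$ descends to $Y'$. All conjugates of $s'$ over $Y$ are within $C\varepsilon$ of $s'$. We may therefore take $s$ to be $p^{-5d}$ times the trace of $s'$ from $Y'$ to $Y$.
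\end{proof}

\section{Descent in the presence of a $p$-basis}\label{S:descent}

We next transfer the results of \S\ref{S:torus} to a general deperfection.

\subsection{Period rings at finite level}

\begin{hypothesis}\label{H:descent}
Throughout \S\ref{S:descent}, fix a deperfection of $\tilde A$ satisfying Hypothesis~\ref{H:p-basis}, and a closed $\Qp$-subalgebra $A$ of $\tilde A$. Assume that for some $m$:
\begin{enumerate}
\item[(a)] the kernel of $\theta:\tC^I\to\tilde A$ is generated by an element $\xi_0$ of $O^I_m$;
\item[(b)] the ring $B_m=\theta(O^I_m)$ contains $A$.
\end{enumerate}
By Definition~\ref{D:Pi}, for $m$ large we then have $B_m=O^I_m/\xi_0$, and $\tilde A$ is topologically free over $B_m$.
\end{hypothesis}

An \emph{$m$-pair} is a pair of morphisms $a_0,a_1:\tilde A\to S^\sharp$ which agree on $B_m$.

\begin{lemma}\label{L:pairs}
For an $m$-pair, we have $\lambda_r(a_0(t_m)-a_1(t_m))\leq\kappa\lambda_r(\xi)$ for $r\in I$, and $a_0,a_1$ are $(\kappa/p)^{p^m}$-close. If $\calE$ is a bundle on $A$ and $v\in\calE(\tilde A)$, then $a_1(v)-a_0(v)$ tends to $0$ uniformly over $m$-pairs as $m\to\infty$, for the norm pulled back along $a_0$ from a fixed presentation.
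\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{L:near} applied to good lifts. For the second, let $S_1^\sharp$ be the uniform completion of $\tilde A\otimes_A\tilde A$, which is perfectoid \cite[\S3.3]{KL2}. The two copies of $\tilde R$ generate a dense subring of $S_1$, because the untilt of its closure contains both copies of $\tilde A$. Hence $\tC^I\otimes\tC^I$ has dense image in $\tC^I_{S_1}$. By Lemma~\ref{L:contraction}(b), the value of any element of $\tC^I_{S_1}$ at an $m$-pair $(a_0,a_1)$ is uniformly close to its value at $(a_0,a_0)$ for $m$ large. Apply this to the coordinates of the difference of the two pullbacks of $v$.
\end{proof}

\begin{defn}
Choose $\rho\in R^\times$ of constant absolute value $|\rho|\leq c^{-4}$, and put $\rho_m=\rho^{1/p^m}$. From now on $m$ is large in terms of $\rho$, and $\kappa$ may depend on $\rho$. For $a:\tilde A\to S^\sharp$, put
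\[
\calP^J_m(a)=\tC^J_S\langle w_1,\dots,w_d\rangle,\qquad\bt=a(t_m)+a([\rho_m]u^{-\nu}\xi)\,w.
\]
Define $\tau_a:O^J_m\to\calP^J_m(a)$ by $\tau_a(f)=\sum a(\partial^{[\alpha]}f)(\bt-a(t_m))^\alpha$. For an $m$-pair, $a_0(t_m)-a_1(t_m)$ is divisible by $\xi$. By Lemma~\ref{L:pairs}, there is an isometric identification $\calP^J_m(a_0)=\calP^J_m(a_1)$ matching $\bt$. Under it we have $\tau_{a_0}=\tau_{a_1}$, by Lemma~\ref{L:Taylor}(b).

For a bundle $\calE$ on $A$, let $D^J_m(\calE)$ be the set of \emph{invariant} elements of $\calE(\tilde A)\otimes\calP^J_m(\mathrm{id})$, meaning those whose two pullbacks along any $m$-pair agree. It is a module over $O^J_m$ via $\tau_{\mathrm{id}}$.
\end{defn}

\subsection{Comparison with the torus}

Define $\tau:O^I_m\to O^I_Y$ by $\tau(f)=\sum\partial^{[\alpha]}(f)([\rho_m](T-1))^\alpha$. For $\lambda_r$, it differs from the inclusion by an operator of norm at most $(c|\rho|)^{r/p^m}$.

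\begin{lemma}\label{L:preparation}
If $|\rho|$ is small and $m$ is large, then $\tau(\xi_0)$ is a unit of $O^I_Y$ times some $\xi'\in\xi+u^NP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:contraction}(a), $\tau(\xi_0)$ is a unit times $\xi+g$, with $\lambda_I(g)$ as small as we please. More generally, consider $\xi+h+g$ with $h\in u^NP$, where $g$ and $h$ are small. If $\theta(g)\in\tilde A\langle T^{\pm1}\rangle$ has norm at most $p^{-n}$, then it lifts to an element $h'$ of $p^{n-N}u^NP$. We may thus write $g=h'+\xi q$, where $h'$ and $q$ have norm at most $p^{N+2}\lambda_I(g)$. Then
\[
\xi+h+g=(1+q)(\xi+(h+h')+g'),\qquad g'=-(h+h')q/(1+q),
\]
and $\lambda_I(g')\leq\lambda_I(g)/p$. Iterating this proves the claim.
\end{proof}

Let $Y$ be the torus defined by this $\xi'$. For a point $z$ of $Y$, the map $z\circ\tau$ factors through $B_m$, so bundles on $A$ pull back to $Y$. We say that $a:\tilde A\to S^\sharp$ is \emph{compatible} with $z$ if it extends this map on $B_m$. Let $Z\to\tilde Y$ be the affinoid perfectoid which classifies a compatible $a$; it is defined by the uniform completion of a tensor product over $B_m$. Since $\tilde A$ is topologically free over $B_m$, its fibres are nonempty, so it is a v-covering.

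\begin{lemma}\label{L:compatible}
If $a$ is compatible with $z$, then $a$ and $b$ are $c|\rho|$-close. Moreover, the formula $\bt=b(t_m)+b([\rho_m])(\bT-1)$ defines an isometric identification $\calP^J_m(a)=\calP^J_Y(z)$.
\end{lemma}
\begin{proof}
Let $x$ be a good lift of $\bar x\in R_m$. Then $\theta(a(x))=z(\tau(x))$ is within $(c|\rho|)^{1/p^m}|\bar x|$ of $\theta(b(x))$. Since $\kappa/p\leq(c|\rho|)^{1/p^m}$, the same bound holds for $|a(\bar x)-b(\bar x)|$. This is the first claim.

The tuple $\tilde T_a=1+(a(t_m)-b(t_m))/b([\rho_m])$ lifts $z(T)$, and is within $\kappa/p$ of a Teichm\"uller element of norm at most $\kappa$. By Lemma~\ref{L:near}, it differs from $\tilde T$ by a generator of $\ker\theta$ times an element of norm at most $\kappa$. It may therefore serve as the center in the definition of $\calP^J_Y(z)$. This gives the second claim, because $\bt-a(t_m)=b([\rho_m])(\bT-\tilde T_a)$.
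\end{proof}

The next lemma allows us to return from $Y$ to $B_m$.

\begin{lemma}\label{L:retraction}
To each $a:\tilde A\to S^\sharp$ we may attach a perfectoid $S^\sharp$-algebra $S'^\sharp$, a point $z$ of $Y$ over $S'^\sharp$ compatible with $a$, and a $\calP^J_m(a)$-linear retraction $\pi:\calP^J_Y(z)\to\calP^J_m(a)$ of norm at most $\kappa$, such that
\[
\pi(g(\bT))=\tau_a(\Pi_m(g(1)))\qquad(g\in O^J_Y).
\]
These data are functorial in $S$, and for an $m$-pair, the data attached to $a_0$ and $a_1$ are isomorphic.
\end{lemma}
\begin{proof}
Put $S'=S\langle\bar X^{\pm1/p^\infty}\rangle$, in $d$ variables. Define $b:R_m\to S'$ by Taylor expansion of $a$, with
\[
b(\bar t_m)=a(\bar t_m)+a(\rho_m)(1-\bar X).
\]
It extends to $\tilde R$ and is $c|\rho|$-close to $a$. The tuple $X=1+(a(t_m)-b(t_m))/a([\rho_m])$ is within $\kappa/p$ of $[\bar X]$. The tuple $\tilde T_a$, defined as in the previous proof, differs from $X$ by elements of norm less than $1$. We thus obtain a contractive map $\sigma:O^I_Y\to\tC^I_{S'}$ which is $b$ on coefficients and sends $T$ to $\tilde T_a$. By Lemma~\ref{L:Taylor}(b), $\sigma\circ\tau=a$. Hence $z=\theta\circ\sigma$ kills $\xi'$, and is a point compatible with $a$.

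Let $\alpha$ run over $(\ZZ[1/p]\cap[0,1))^d$. By expanding exponents in base $p$, we see that the $b(\bar t_m)^\alpha$ are $S^\circ$-linear combinations of the $\bar X^\alpha$. Conversely, the $\bar X^\alpha$ are combinations of the $b(\bar t_m)^\alpha$ with coefficients of norm at most $|\rho_m|^{-d}$. Lemma~\ref{L:basis}, applied to the trivial deperfection of $S^\sharp$ and the elements $X^\gamma b([\bar t_m^\alpha])$ for $\gamma\in\ZZ^d$, gives
\[
\tC^J_{S'}=\widehat{\bigoplus}_\alpha\mathcal N\,b([\bar t_m^\alpha]),\qquad\mathcal N=\tC^J_S\langle X^{\pm1}\rangle.
\]
By Lemma~\ref{L:compatible}, $\calP^J_Y(z)=\tC^J_{S'}\langle w\rangle$, where $w$ is the variable of $\calP^J_m(a)$. Define $\pi$ by projecting to the summand $\mathcal N\langle w\rangle$ with $\alpha=0$, and then substituting $\bt$ for $b(t_m)$; that is, we substitute $1-a(u^{-\nu}\xi)w$ for $X$.

By Lemma~\ref{L:Taylor}(b), we have $b(O^J_m)\subset\mathcal N$, and $\pi\circ b=\tau_a\circ\Pi_m$. Moreover, $\pi$ kills the ideal generated by $\bt-b(t_m)$, which contains $\bT^\gamma-1$ for all $\gamma\in\ZZ^d$. This gives the formula for $\pi(g(\bT))$.

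Functoriality is clear. For an $m$-pair, set
\[
a_0(\bar t_m)+a_0(\rho_m)(1-\bar X_0)=a_1(\bar t_m)+a_1(\rho_m)(1-\bar X_1).
\]
By Lemma~\ref{L:pairs}, this is an affine change of variables congruent to the identity, so it identifies the two rings $S'$. The maps $b_0,b_1$ are then $c^{-3}$-close and agree on $\bar t$, so they are equal by Lemma~\ref{L:Taylor}(b) modulo $p$. The two points $z$ agree because $\theta(a_0(t_m))=\theta(a_1(t_m))$. The tuples $X_0,X_1$ are also related by an affine change of variables congruent to the identity. Hence the subrings $\mathcal N$ agree, and so do the maps $\pi$.
\end{proof}

\begin{prop}\label{P:invariants}
Let $\calE$ be a bundle on $A$. If $|\rho|$ is small and $m$ is large, then $D^J_m(\calE)$ is finite projective over $O^J_m$ and equal to $D^I_m(\calE)\otimes O^J_m$. Moreover, evaluation at $w=0$ induces an isomorphism $D^J_m(\calE)\otimes_{O^J_m}\tC^J\cong\calE^J(\tilde A)$.
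\end{prop}
\begin{proof}
First let $f\in\calP^J_m(\mathrm{id})$ be invariant. Two maps compatible with the same point of $Y$ form an $m$-pair, so by Lemma~\ref{L:compatible}, $f$ defines a global section of $\calP^J_Y$. By Proposition~\ref{P:torus H0}, this section is $g(\bT)$ for some $g$. Applying Lemma~\ref{L:retraction} with $a=\mathrm{id}$ gives $f=\tau_{\mathrm{id}}(\Pi_m(g(1)))$. Thus the ring of invariants of $\calP^J_m(\mathrm{id})$ is $O^J_m$.

Now write $\calE(\tilde A)$ as the image of an idempotent $n\times n$ matrix $e$, and fix a small $\varepsilon>0$. Over $Z$, the matrices $a(e)$ and $b(e)$ are arbitrarily close if $|\rho|$ is small, by Lemmas~\ref{L:compatible} and~\ref{L:contraction}(b). Hence multiplication by $a(e)$ is an isomorphism $\iota:\calE_e(Z)\to\calE(Z)$. By Lemma~\ref{L:pairs}, for $|\rho|$ small and $m$ large, $\iota_0^{-1}\iota_1$ is within $\varepsilon$ of $1$. The constants in Proposition~\ref{P:torus frame} do not depend on $\xi'$, so that proposition provides an isomorphism $s$.

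Regard $s$ and $s^{-1}$ as maps from and to $(\calP^I_Y)^n$, and apply $\pi$ to them. We obtain maps
\[
\alpha:\calP^I_m(\mathrm{id})^n\to\calE(\tilde A)\otimes\calP^I_m(\mathrm{id}),\qquad\beta:\calE(\tilde A)\otimes\calP^I_m(\mathrm{id})\to\calP^I_m(\mathrm{id})^n.
\]
They are invariant by Lemma~\ref{L:retraction}, and within $C\varepsilon$ of the projection and inclusion defined by $e$. Hence $\alpha\beta$ is invertible, and $\beta$ identifies $\calE(\tilde A)\otimes\calP^I_m(\mathrm{id})$ with the image of the invariant idempotent $\beta(\alpha\beta)^{-1}\alpha$. By the first paragraph, this idempotent has entries in $O^I_m$, and its image over $O^J_m$ is $D^J_m(\calE)$. All of the claims follow.
\end{proof}

\subsection{Descent in types $\bC$ and $\bA^\dagger$}

Using evaluation at $w=0$, we regard $D^J_m(\calE)$ as a submodule of $\calE^J(\tilde A)$.

\begin{theorem}\label{T:type C}
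Let $\calE$ be a relative $(\varphi,\Gamma)$-module on $A$. For all large $m$, the module $\varphi^m(D^I_m(\calE))$ is a $\varphi$-module over $\bC^{I/p^m}$ whose base extension to $\tC^{I/p^m}$ is the $\varphi$-module defined by $\calE$ on $\tilde A$. For $m$ large, this descent is functorial in $\calE$, compatible with tensor products and duals, and independent of $t$ and $\rho$.
\end{theorem}
By \cite[Lemma~5.4.11]{KL2}, such an object is the same as a $\varphi$-module over the imperfect Robba ring.
\begin{proof}
Let $m'\geq m+4$, and form $\calP^J_{m'}$ using any choice of $t$ and $\rho$, with $m'$ large for that choice. By \eqref{eq:radius}, the corresponding map $\tau'_a$ is within $p^{-1/2}$ of $a$ on $O^J_{m'}$. By Lemma~\ref{L:contraction}, $\tau'_a(t_m)-a(t_m)$ has norm at most $p^{-2}$; it is also divisible by $\xi$. Hence $\bt\mapsto\tau'_a(t_m)$ defines a map $\calP^J_m(a)\to\calP^J_{m'}(a)$. This map respects evaluation at $w=0$ and the identifications for $m'$-pairs. Thus $D^J_m(\calE)\subset D^J_{m'}(\calE)$, and by Definition~\ref{D:Pi} the former generates the latter over $O^J_{m'}$. This proves the independence of choices.

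In the same way, applying $\varphi$ to coefficients and sending $\bt$ to $\tau'_a(t_{m-1})$ defines a map $\calP^{\{2p/3\}}_m(a)\to\calP^{\{2/3\}}_{m'}(a)$. Hence $\varphi(D^{\{2p/3\}}_m(\calE))$ lies in, and therefore generates, $D^{\{2/3\}}_{m'}(\calE)$. We conclude that for all large $m$,
\begin{equation}\label{eq:levels}
D^J_{m+1}(\calE)=D^J_m(\calE)\otimes O^J_{m+1},\qquad\varphi\bigl(D^{\{2p/3\}}_{m+1}(\calE)\bigr)=D^{\{2/3\}}_m(\calE).
\end{equation}
This gives the $\varphi$-module structure. The remaining claims hold because morphisms, tensor products and pairings preserve invariant elements.
\end{proof}

\begin{theorem}\label{T:type A}
Every $\Zp$-local system $L$ on $\Spa(A,A^\circ)$ is overconvergent; that is, the associated $\varphi$-module $\tilde M^\dagger$ over $\tA^\dagger$ descends to $\bA^\dagger$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{T:type C} to $\calE=L\otimes\tC$ and to its dual. Define $\lambda_r$ on these bundles using a basis of $L$ over a pro-finite \'etale covering, so that $\lambda_{r/p}\circ\varphi=\lambda_r$. Choose $v_i\in\tilde M^\dagger$ and $v_i^*$ in its dual with $\sum v_i\otimes v_i^*=1$. These satisfy $\lambda_r\leq C^r$ for small $r$. After applying a power of $\varphi^{-1}$, we may assume that they are defined over $\tA^{2p/3}$ and that $\lambda_r\leq p^{1/8}$ for all $r\leq2p/3$.

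Approximate them on $I$ by elements $n_i,n_i^*$ of $D^I_m(\calE)$ and its dual, and correct the $n_i$ so that $\sum n_i\otimes n_i^*=1$. The projector $1\otimes\Pi_m$ of $\calE(\tilde A)$ onto $D^I_m(\calE)$ is then
\[
v\mapsto\sum n_i\,\Pi_m(\langle n_i^*,v\rangle).
\]
The same $n_i,n_i^*$ serve for all larger $m$. Hence for $m$ large this projector has norm at most $p^{1/2}$ for each $\lambda_r$ with $r\in I$, and it tends pointwise to the identity as $m\to\infty$.

For each $k\geq0$, use $\varphi^k$ to transport $1\otimes\Pi_{m+k}$ to the interval $I/p^k$. By \eqref{eq:levels}, these operators agree at the endpoints. They thus define an operator $\Pi$ on sections over $(0,2p/3]$, of norm at most $p^{1/2}$ for every $\lambda_r$. An element of $\tC^{(0,2p/3]}$ with $\limsup_{r\to0}\lambda_r<p$ lies in $\tA^{2p/3}$: it lies in $\tA^{2p/3}[1/p]$ by \cite[Lemma~5.2.2]{KL1}, and there $\lambda_r$ tends to the $p$-adic norm. Therefore $\Pi v_i\in\tilde M^\dagger$, and similarly for $\Pi v_i^*$.

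The pairings $\langle\Pi v_i^*,\Pi v_j\rangle$ and $\langle\Pi v_i^*,\varphi(\Pi v_j)\rangle$ lie in $\tA^\dagger$ and are fixed by $\Pi_m$, so they lie in $\varphi^{-m}(\bA^\dagger)$. For $m$ large, $1-\sum\Pi v_i\otimes\Pi v_i^*$ has norm less than $1$ for $\lambda_{2p/3}$, and hence for every smaller radius. We conclude by Lemma~\ref{L:criterion}.
\end{proof}

\section{Towers of normal affinoids}\label{S:normal}

We now show that over a normal affinoid, no hypothesis on $R_\psi$ or on $\theta$ is needed.

\setcounter{theorem}{0}
\begin{hypothesis}\label{H:normal}
Throughout \S\ref{S:normal}, let $K$ be a complete extension of $\Qp$ which is either perfectoid, or discretely valued with perfect residue field $k$. Let $\psi$ be a weakly decompleting tower of normal affinoid $K$-algebras $A_m$, with $A_{m+1}$ finite and torsion-free over $A_m$. Let $\bA^r=\bA^r_\psi$, so that $B_m=\theta(O^I_m)\subset A_m$. We may assume that $A=A_0$ is a domain, and in the discretely valued case that $K=W(k)[1/p]$. Let $W_K\subset\bA^r$ be $W(K^{\flat\circ})$ or $W(k)$ respectively.
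\end{hypothesis}

\subsection{Passage to the Shilov boundary}

\begin{defn}
Choose a Noether normalization $\mathcal T=K\langle X_1,\dots,X_\ell\rangle\to A$. For $m$ large, there are good lifts $x_i\in O^I_m$ of elements of $R_m^\circ$ such that $|\theta(x_i)-X_i|<1$. Fix these, and regard $B_m\subset A_m$ as $\mathcal T$-algebras via $X_i\mapsto\theta(x_i)$. Finiteness of a map of affinoid algebras depends only on its reduction \cite[Theorem~6.3.5/1]{BGR}, so $A_m$ is still finite over $\mathcal T$. It is torsion-free, being reduced and equidimensional.

Let $G$ be the completion of $\Frac\mathcal T$ for the Gauss norm. Then $A_m\otimes_{\mathcal T}G$ is the product of the completed residue fields $\calH_{m,x}$ at the points $x$ of the Shilov boundary of $A_m$. These points correspond to the minimal primes of $A_m^\circ/A_m^{\circ\circ}$ \cite[Proposition~2.4.4]{Ber}. That ring contains $R_m^\circ/R_m^{\circ\circ}$, and is contained in its perfection $\tilde A^\circ/\tilde A^{\circ\circ}$. Hence for $m$ large, the Shilov boundaries of $A_m$, $\tilde A$, $\tilde R$ and $R$ are all identified with one finite set $\Sigma$. Moreover, for each $x\in\Sigma$ there is $s_x\in R^\circ$ whose absolute value is $1$ at $x$ and less than $1$ on the rest of $\Sigma$. For $f\in R$, we have $|fs_x^n|\to|f(x)|$, with equality for large $n$ if $f(x)\neq0$.

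Fix $x\in\Sigma$. Let $F\subset\tilde F$ be the completed residue fields of $R\subset\tilde R$ at $x$. Call $g$ a \emph{denominator} if it is a product of good lifts of elements $\bar g\in R$ with $|\bar g|=|\bar g(x)|\neq0$; such a $g$ is invertible in $\tA^r_{\tilde F}$. Let $\bA^r_x$ be the closure in $\tA^r_{\tilde F}$ of the ring of fractions $f/g$, where $f\in\bA^r$ and $g$ is a denominator.
\end{defn}

\begin{lemma}
The rings $\bA^r_x$ form a deperfection of $\tilde F^\sharp$ with residue field $F$.
\end{lemma}
\begin{proof}
For a denominator $g$, we have $\lambda_{r/p}(\varphi(g)/g^p-1)<1$ over $\tilde F$; this gives stability under $\varphi$. Quotients of denominators provide good lifts for a dense subset of $F$, and convergent sums of these provide good lifts for all of $F$.

Suppose that $h=\lim f_i/g_i$ is divisible by $p$ in $\tA^r_{\tilde F}$. After multiplying $f_i$ and $g_i$ by a power of a good lift of $s_x$, we may assume that $|\bar f_i|/|\bar g_i|\to0$. Write $f_i=f_i'+pf_i''$, where $f_i'$ is a good lift of $\bar f_i$. Then $f_i'/g_i\to0$, so $h/p=\lim f_i''/g_i$ lies in $\bA^r_x$.
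\end{proof}

\begin{lemma}\label{L:local}
This deperfection satisfies Hypothesis~\ref{H:descent}, with the completed residue field of $A$ at $x$ in the role of $A$.
\end{lemma}
\begin{proof}
Write $O^J_{m,x}$ for the rings attached to this deperfection, and put $L_{m,x}=\theta(O^I_{m,x})\subset\calH_{m,x}$. Consider fractions $f(x_1,\dots,x_\ell)/g(x_1,\dots,x_\ell)$, where $f,g$ are polynomials over $W_K$ and $\theta(g)$ has Gauss norm $1$. Here $g(x_1,\dots,x_\ell)$ differs from $\varphi^{-m}$ of a denominator by an element of norm less than $1$. The $p$-adic completion $\calG$ of this ring of fractions therefore maps to $\varphi^{-m}(\bA^{r_0}_x)$. We have $\theta(\calG)=G^\circ$, and each element of $\calG$ is within $p^{-1/2}$ of the Teichm\"uller lift of an element of $F_m^\circ$, where $F_m=F^{1/p^m}$.

It follows that $L_{m,x}$ is a field lying between $G$ and its finite extension $\calH_{m,x}$. The union of the $L_{m,x}$ is dense in $\tilde F^\sharp$, so by Krasner's lemma each $\calH_{m,x}$ lies in some $L_{m',x}$. This gives condition (b).

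To obtain a finite $p$-basis, we show that $[F_{m+1}:F_m]\leq[\calH_{m+1,x}:G]$ for $m$ large. Any finite-dimensional $F_m$-subspace of $F_{m+1}$ has a basis $\bar f_i\in F_{m+1}^\circ$ with $|\sum\bar c_i\bar f_i|\geq p^{-1/4}\max|\bar c_i|$. Let $f_i$ be good lifts. If $c_i\in G^\circ$ and $\max|c_i|=1$, then $\sum c_i\theta(f_i)$ is within $p^{-1/2}$ of $(\sum\bar c_i\bar f_i)^\sharp$ for some $\bar c_i\in F_m$ with $\max|\bar c_i|=1$. Hence the $\theta(f_i)$ are linearly independent over $G$, as required.

It remains to prove condition (a). If $K$ is perfectoid, we may take $\xi_0\in W_K$. Suppose that $K=W(k)[1/p]$, and let $y$ be a good lift of a nonzero element of $F_m^{\circ\circ}$. Then $\theta(y)$ is integral over $G^\circ$, so some monic polynomial in $y$ over $\calG$ gives an element $f\in O^I_{m,x}$ with $\theta(f)=0$. We have $f\neq0$, because $\calG/p$ is a trivially valued subfield of $F_m$. The ring $\tC^I_{\tilde F}$ is a principal ideal domain \cite[Theorem~4.7.3]{KL2}, so $f=\xi^jg$ with $j\geq1$ and $g$ coprime to $\xi$.

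We now enlarge $m$ several times. Approximate $\xi^j$, $g$ and a B\'ezout relation between them by $f_1,f_2,\alpha,\beta\in O^I_{m,x}$ with $\alpha f_1+\beta f_2=1$. The equation $h+\alpha\beta h^2=f-f_1f_2$ has a small solution $h\in O^I_{m,x}$. Replacing $f_1,f_2$ by $f_1+\beta h,f_2+\alpha h$, we get $f=f_1f_2$. Since $f_1$ is coprime to $g$ and $f_2$ is coprime to $\xi$, the element $f_1$ is a unit times $\xi^j$. After multiplying $f_1$ by an approximate inverse of this unit, we may write $f_1=\xi_0^j$ for a generator $\xi_0$ of $\ker\theta$.

On $J=\{2/3\}$, the element $\xi_0$ is a unit; approximate it by a unit $\xi_1$ of $O^J_{m,x}$. Then $\xi_0/\xi_1$ is the $j$-th root of $f_1/\xi_1^j$ given by the binomial series, so $\xi_0\in O^J_{m,x}$. Thus $\Pi_m(\xi_0)=\xi_0$ on $J$, and hence on $I$.
\end{proof}

\subsection{Normalized traces}

\begin{defn}
For $x\in\Sigma$, write $[F:F^p]=p^d$. Let $\Psi$ be $p^{-d}$ times the trace of the free extension $\bA_x\subset\varphi^{-1}(\bA_x)$ of complete discrete valuation rings. The different of this extension is the Fitting ideal of its module of differentials \cite[Tag~0BWG]{Stacks}. That module has dimension $d$ modulo $p$, so $p^d$ divides the different. Hence $\Psi$ takes values in $\bA_x$.

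By Definition~\ref{D:Pi}, $\Psi$ maps $\varphi^{-1}(\bA^{r/p}_x)$ to $\bA^r_x$, with norm at most $C^r$ for some $C$ independent of $r$. The normalized traces from $\varphi^{-k}(\bA^{r/p^k}_x)$ to $\bA^r_x$ therefore have norm at most $C^{r(1+1/p+\cdots)}$. They extend to an $\bA^r_x$-linear retraction $\Psi_\infty:\tA^r_{\tilde F}\to\bA^r_x$, and by $p$-adic completion to a retraction $W(\tilde F)\to\bA_x$. We use the same notation for the product of these maps over $\Sigma$. Note that $\tA^r$ embeds isometrically in the product of the rings $\tA^r_{\tilde F}$.
\end{defn}

\begin{lemma}\label{L:trace}
For $r$ small, we have $\Psi_\infty(\tA^r)\subset\bA^r$. Consequently $\Psi_\infty(\tA)\subset\bA$.
\end{lemma}
\begin{proof}
By Remark~\ref{R:expansion}, it suffices to show that $h=\Psi(g)$ lies in $\bA^\dagger$ for $g\in\varphi^{-1}(\bA^\dagger)$. We first check that $\theta(\varphi^{-m}(h))\in A_m$ for all large $m$.

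The finite $G$-algebra $B_m\otimes_{\mathcal T}G$ is a subalgebra of $\prod_x\calH_{m,x}$. It contains the idempotent of each factor, because it contains an element which has absolute value $1$ in that factor and less than $1$ in the others. It is therefore equal to $\prod_xL_{m,x}$. By Lemma~\ref{L:local}, $L_{m,x}=O^I_{m,x}/\xi_0$. Hence $\theta(\varphi^{-m}(h))$ is the normalized trace of $\theta(\varphi^{-m}(g))\in B_{m+1}$ from $B_{m+1}\otimes_{\mathcal T}G$ to $B_m\otimes_{\mathcal T}G$. This trace may be computed with $\Frac\mathcal T$ in place of $G$. It is thus an element of $A_m\otimes_{\mathcal T}\Frac\mathcal T$ which is integral over $\mathcal T$. Since $A_m$ is normal, it lies in $A_m$.

In view of the definition of $\bA^\dagger_\psi$, it remains to check that the digits of $h$ lie in $\tilde R$. For $m$ large, $(\bar h^{1/p^m})^\sharp$ is within $\kappa/p$ of $\theta(\varphi^{-m}(h))\in\tilde A$. Hence $\bar h^{1/p^m}$ is within $p^{-1/2}$ of $\tilde R$, and $\bar h$ is within $p^{-p^m/2}$ of $\tilde R$. Thus $\bar h\in\tilde R$. This argument used only that $\theta(\varphi^{-m}(h))\in\tilde A$, so it may be repeated with $(h-[\bar h])/p$.
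\end{proof}

\begin{theorem}\label{T:normal}
Under Hypothesis~\ref{H:normal}, every $\Zp$-local system on $\Spa(A,A^\circ)$ is overconvergent.
\end{theorem}
\begin{proof}
Let $\tilde M^\dagger\subset\tilde M$ be the associated $\varphi$-modules over $\tA^\dagger\subset\tA$, and let $M$ be the descent of $\tilde M$ to $\bA$ (Remark~\ref{R:expansion}). By Lemma~\ref{L:local} and Theorem~\ref{T:type A}, for each $x\in\Sigma$ the module $M\otimes\bA_x$ descends to a $\varphi$-module over $\bA^\dagger_x$ whose base extension is $\tilde M^\dagger\otimes\tA^\dagger_{\tilde F}$. Hence $1\otimes\Psi_\infty$ preserves $\tilde M^\dagger\otimes\tA^\dagger_{\tilde F}$ for each $x$. By Lemma~\ref{L:trace}, it also retracts $\tilde M$ onto $M$. Since the growth of digits can be tested on $\Sigma$, it maps $\tilde M^\dagger$ into $M\cap\tilde M^\dagger$.

It follows that $M\cap\tilde M^\dagger$ surjects onto $M/pM$, and similarly for the dual. We can thus find $v_i\in M\cap\tilde M^\dagger$, and $v_i^*$ in the corresponding intersection for the dual, with $\sum v_i\otimes v_i^*\equiv1\pmod p$. The pairings $\langle v_i^*,v_j\rangle$ and $\langle v_i^*,\varphi(v_j)\rangle$ lie in $\bA\cap\tA^\dagger=\bA^\dagger$, so Lemma~\ref{L:criterion} applies.
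\end{proof}

\begin{cor}
If moreover $R_\psi$ has a finite $p$-basis, then Hypothesis~\ref{H:descent} holds, so every relative $(\varphi,\Gamma)$-module on $A$ descends as in Theorem~\ref{T:type C}.
\end{cor}
\begin{proof}
The retractions $\Psi_m=\varphi^{-m}\Psi_\infty\varphi^m:\tC^I\to O^I_m$ are uniformly bounded, so they tend pointwise to the identity. For $m$ large, they preserve $\ker\theta$ and induce the identity on $A$, as we may check on $\Sigma$ using Lemma~\ref{L:local}. Hence $A\subset B_m$, and $\Psi_m(\xi)$ generates $\ker\theta$.
\end{proof}

\section{Failure of overconvergence}

We conclude by showing that the weakly decompleting condition does not suffice in complete generality.

\subsection{A local system on the torus}

\begin{defn}\label{D:L0}
Let $K$ be a perfectoid field containing all $p$-power roots of unity, let $\epsilon\in K^\flat$ be a compatible system of primitive ones, and put $\mu=[\epsilon]-1$. Consider the toric tower $K\langle T^{\pm1/p^n}\rangle$, with completed union $\tilde A_T$ and Galois group generated by $\gamma:T\mapsto[\epsilon]T$. A nonzero element of $\tA^r_{K^\flat}$ is killed by only finitely many of the maps $\theta\circ\varphi^{-n}$. Hence the imperfect ring $\bA^r_T$ of this tower is the closure of $\tA^r_{K^\flat}[T^{\pm1}]$.

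Choose $a\in K^\flat$ with $p^{-1}<|a|<1$, and put $f=[a]/\mu\in\tA^\dagger_{K^\flat}$. Then
\[
(\gamma-1)(fT)=[a]T=(1-\varphi)\sum_{n\geq0}\varphi^n([a]T).
\]
Hence the $\varphi$-module with matrix $\left(\begin{smallmatrix}1&fT\\0&1\end{smallmatrix}\right)$ carries a compatible continuous unipotent Galois action. It defines an extension $L_0$ of $\Zp$ by $\Zp$ on the torus.
\end{defn}

\begin{lemma}\label{L:divergent}
The element $f_\infty=\sum_{n\geq0}p^n\varphi^n(f)$ of $W(K^\flat)$ does not lie in $\tA^\dagger_{K^\flat}$.
\end{lemma}
\begin{proof}
Write $|a/(\epsilon-1)|=p^\alpha$, so that $\alpha>1/(p-1)$. We have $\lambda_1(\mu-[\epsilon-1])\leq|\epsilon-1|$, so the $j$-th digit of $f$ has norm at most $p^{\alpha+j}$. Hence the digits of $\sum_{n<k}p^n\varphi^n(f)$ in positions up to $k$ have norm at most $p^{(\alpha+1)p^{k-1}}$. The term $n=k$ adds to the $k$-th digit an element of the larger norm $p^{\alpha p^k}$. Thus the digits of $f_\infty$ grow faster than any exponential.
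\end{proof}

\subsection{Two towers}

\begin{example}\label{E:cusp}
Put $A_n=K+(T^{1/p^n}-1)^2K\langle T^{\pm1/p^n}\rangle$. This is the kernel of the functional $\partial$ with $\partial(T^\alpha)=\alpha$. The completed union is still $\tilde A_T$, since $T^\alpha=\lim_n(T^\alpha-\alpha p^nT^{1/p^n})$. The ring $\bA^r_\psi$ is the kernel of $\partial$ on $\bA^r_T$. Using the retraction $g\mapsto g-\partial(g)T$, we see that $R_\psi$ is the kernel of $\partial$ on $K^\flat\langle T^{\pm1}\rangle$, and that $\psi$ is weakly decompleting. Thus $\psi$ satisfies all of Hypothesis~\ref{H:normal} except normality. Since the normalization of $A_0$ is a universal homeomorphism, $L_0$ descends to $A_0$.

We claim that $L_0$ is not overconvergent for $\psi$. Consider the homomorphism
\[
\bA^\dagger_T\to\tA^\dagger_{K^\flat}[y]/(y^2),\qquad g\mapsto g(1)+\partial(g)y,
\]
which is $\varphi$-equivariant for $\varphi(y)=py$. It maps $\bA^\dagger_\psi$ into the constants. If $L_0$ were overconvergent, then by uniqueness of descent to $\bA^\dagger_T$, the base extension of the $\varphi$-module of Definition~\ref{D:L0} would be constant. There would then be a matrix $B$ over $\tA^\dagger_{K^\flat}$ with
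\[
B\begin{pmatrix}1&f\\0&1\end{pmatrix}=\begin{pmatrix}0&f\\0&0\end{pmatrix}+p\begin{pmatrix}1&f\\0&1\end{pmatrix}\varphi(B).
\]
The unique solution over $W(K^\flat)$ is $B=\left(\begin{smallmatrix}0&f_\infty\\0&0\end{smallmatrix}\right)$, contradicting Lemma~\ref{L:divergent}.
\end{example}

\begin{example}\label{E:theta}
Let $V=\{0,1,\dots,\infty\}$, with its compact topology. Let $A_n$ be the ring of continuous functions $g:V\to\tilde A_T$ such that $g(k)\in K\langle T^{\pm1/p^{\max(k,n)}}\rangle$ for all finite $k$. The map $A_n\to A_{n+1}$ is finite \'etale: it has degree $p$ on the isolated points $k\leq n$, and is the identity elsewhere. We have $\tilde A=\mathrm{Cont}(V,\tilde A_T)$ and $\bA^r_\psi=\mathrm{Cont}(V,\bA^r_T)$. Thus $\psi$ is a finite \'etale weakly decompleting tower, and it satisfies all of Hypothesis~\ref{H:descent} except condition (b).

Let $L_i$ be the $\Zp$-torsor which is trivial for $k<i$, and which for $k\geq i$ is the torsor $L_0$ formed with the coordinate $T^{1/p^i}$. The sum $\sum p^iL_i$ defines an extension $L$ of $\Zp$ by $\Zp$ over $A_0$. At $k=\infty$, its class in $\tA_T/(\varphi-1)$ is $\sum p^ifT^{1/p^i}$, which equals the class of $f_\infty T$.

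If $L$ were overconvergent, we could write $f_\infty T=h+(\varphi-1)(g)$ with $h=\sum h_iT^i\in\bA^\dagger_T$ and $g=\sum g_iT^i\in\bA_T$. Comparing the coefficients of $T,T^p,\dots,T^{p^l}$ gives
\[
f_\infty=\sum_{j=0}^l\varphi^{-j}(h_{p^j})-\varphi^{-l}(g_{p^l}).
\]
The $n$-th digit of the sum is bounded by $C^{n+1}$, with $C$ independent of $l$ and $n$. For fixed $n$ and large $l$, the first $n+1$ digits of $g_{p^l}$ have norm at most $1$. This again contradicts Lemma~\ref{L:divergent}.
\end{example}

\end{document}
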